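# An elementary proof of the Payne–Weinberger inequality for convex sets with holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paoli, Piscitelli and Trani proved that, among convex sets with holes of given volume and outer perimeter, the spherical shell maximizes the first Robin–Neumann eigenvalue of the $p$-Laplacian and minimizes the $p$-torsional rigidity. We give a short proof that uses neither eigenfunctions nor the Alexandrov–Fenchel inequalities. One estimate covers both signs of the Robin parameter and the torsion problem. The geometric input is proved from the Brunn–Minkowski inequality by solving a finite linear system.

## 1. The theorem

Fix $n\ge2$ and $1<p<\infty$, and put $m=n-1$. Let $S\subset\mathbb R^n$ be the unit sphere, $\sigma$ its area, and $B_r$ the open ball of radius $r$ about the origin. We write $P$ for perimeter and $|\cdot|$ for measure in the appropriate dimension.

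Let $K\subset\mathbb R^n$ be nonempty, bounded, open and convex. Let $\Omega=K\setminus C$, where the set of holes $C\subset K$ is compact and possibly empty. For $\beta\in\mathbb R$ and $w\in W^{1,p}(\Omega)$, put
$$
Q_\Omega(w)=\int_\Omega|\nabla w|^p\,dx+\beta\int_{\partial K}|w|^p\,d\mathcal H^{m}.
$$
The first Robin–Neumann eigenvalue and, for $\beta>0$, the torsional rigidity are
$$
\lambda(\Omega)=\inf_{w\ne0}\frac{Q_\Omega(w)}{\int_\Omega|w|^p},
\qquad
T(\Omega)=\sup_{\int_\Omega w\neq0}\frac{\left|\int_\Omega w\right|^p}{Q_\Omega(w)}\in(0,\infty].
$$
Let $A=B_R\setminus\overline{B_r}$ be the shell with
$$
P(B_R)=P(K),\qquad |A|=|\Omega|.
$$
It exists because $|K|\le|B_R|$, which is the case $\varphi=1$ of Lemma 1 below. If $r=0$, then $A=B_R$. The definitions above apply to $A$, with the boundary integral taken over $\partial B_R$.

**Theorem** (Paoli–Piscitelli–Trani [10, Theorems 3.1 and 3.2]). *For every $\beta\in\mathbb R$,*
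$$\lambda(\Omega)\le\lambda(A).$$
*For every $\beta>0$,*
$$T(\Omega)\ge T(A).$$

In [10] the holes are finitely many Lipschitz sets homeomorphic to balls. We do not need that assumption.

### Previous proofs

The planar result for $p=2$ goes back to Payne and Weinberger [11], who used the interior parallels of Makai and Pólya. Freitas and Krejčiřík [8] adapted the method to $\beta<0$. Anoop and Ashok Kumar [1] treated all $p$ with an outer Dirichlet condition, when $n=2$ or $K$ is a ball.

The proof of the full theorem in [10] builds on [3, 5]. It shows that the first eigenfunction of the shell exists and is positive, unique up to scaling, radial and strictly monotone. It then transplants this function to $\Omega$ and compares level sets and distribution functions, separately for $\beta>0$ and $\beta<0$. The torsion problem needs the analogous facts about the torsion function.

Anoop and Ghosh [2] gave a different proof of the Dirichlet case, which also covers $L^q$ norms with $q\le p$ and treats equality for $n\ge3$. Gavitone, Krejčiřík and Paoli [9, Lemma 1] recently used the scheme of [10] for $p=2$, $\beta<0$ and $C=\emptyset$.

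The proofs in [2, 9, 10] all use the radial eigenfunction, and all quote the Alexandrov–Fenchel inequality between the quermassintegrals $W_1$ and $W_2$. To state it, let $L$ be a bounded convex set with nonempty interior, and define $\rho(L)>0$ by $P(L)=\sigma\rho(L)^m$. By Steiner's formula, the quoted inequality is equivalent to the following form of Minkowski's inequality for total mean curvature:
$$
\rho(L+B_\varepsilon)^m\ \ge\ \rho(L)^m+m\varepsilon\,\rho(L)^{m-1}\qquad(\varepsilon>0).\tag{M}
$$

### What is new

The contribution is the proof, which is simpler in two independent ways.

1. **No eigenfunctions.** Section 2 deduces the whole theorem from (M) in about a page. We take an arbitrary smooth function on the shell, restrict it to a suitable ray, and stop it where its potential energy density is least. This removes the existence theory, the Euler–Lagrange equation, the Harnack inequality, simplicity, radial symmetry and monotonicity. It also removes the distribution functions and the division into cases.

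2. **No Alexandrov–Fenchel inequality.** Section 3 proves (M) directly, from the Brunn–Minkowski inequality in the facets of a polytope. I have not found this argument in the literature.

Thus Section 2 alone replaces the proof in [10], and Section 3 proves the deep result that the earlier proofs quote.

Besides basic facts about Lipschitz functions, Sobolev spaces and polytopes, we use the following standard tools. See [13] for the last two.

- The coarea formula.
- The perimeter of convex bodies is monotone under inclusion and continuous in the Hausdorff metric.
- The Brunn–Minkowski inequality: $|X+Y|^{1/m}\ge|X|^{1/m}+|Y|^{1/m}$ for nonempty compact sets $X,Y\subset\mathbb R^m$.

**Sources of ideas.** Trial functions that depend on the distance to the boundary are classical. The perimeter bound in Lemma 1 is known [2, 3, 5], and we include its short proof. Continuing a monotone eigenfunction by its extreme value is used in [10] and, following Hersch, in [1]. Zhao [14, Lemma 3.1] estimates the gradient and potential terms as one integrand, for the eigenfunction of a ball. Section 3 is a discrete form of the Alexandrov–Bakelman–Pucci method of Cabré [6, 7]; see [4] for a survey and [12] for a discrete version on graphs.

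## 2. Proof of the theorem from (M)

For $x\in\overline K$ let $d(x)=\operatorname{dist}(x,\partial K)$. This function is concave and Lipschitz, and $|\nabla d|=1$ almost everywhere.

**Lemma 1.** *For every Borel function $\varphi:[0,\infty)\to[0,\infty)$,*
$$
\int_K\varphi(d)\,dx\le\sigma\int_0^R\varphi(t)(R-t)^m\,dt .
$$

*Proof.* For $0\le t<t_*:=\max d$, the set $K_t=\{d>t\}$ is nonempty, open and convex, with boundary $\{d=t\}$. The function $\rho(t):=\rho(K_t)$ is positive and nonincreasing, and $\rho(0)=R$.

For $0<\varepsilon\le t$ we have $K_t+B_\varepsilon\subset K_{t-\varepsilon}$, so (M) gives
$$
\rho(t-\varepsilon)^m\ge\rho(t)^m+m\varepsilon\rho(t)^{m-1}.
$$
Hence $\rho'\le-1$ wherever $\rho$ is differentiable. Since $\rho$ is nonincreasing,
$$
\rho(t)\le\rho(0)+\int_0^t\rho'\le R-t.
$$
In particular $t_*\le R$. The lemma now follows from the coarea formula
$$
\int_K\varphi(d)\,dx=\sigma\int_0^{t_*}\varphi(t)\rho(t)^m\,dt.\qquad\square
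$$

For a continuous function $G:\mathbb R\to\mathbb R$ and $D\in\{\Omega,A\}$, put
$$
E_D(w)=Q_D(w)+\int_DG(w)\,dx .
$$

**Lemma 2.** *For every $v\in C^1(\mathbb R^n)$ there is a Lipschitz function $u$ on $\overline K$ with $E_\Omega(u)\le E_A(v)$.*

*Proof.* Let $\ell=R-r$. For $f\in C^1[0,\ell]$ put
$$
J(f)=\sigma\int_0^\ell\big(|f'|^p+G(f)\big)(R-t)^m\,dt+\beta\sigma R^m|f(0)|^p .
$$
For $\xi\in S$ let $f_\xi(t)=v((R-t)\xi)$. The radial derivative of $v$ is at most $|\nabla v|$ in absolute value. So, in polar coordinates, $E_A(v)$ is at least the average of $J(f_\xi)$ over $\xi\in S$. Fix $f=f_\xi$ with $J(f)\le E_A(v)$.

Let $c$ be the minimum of $G\circ f$ on $[0,\ell]$, attained at $\tau$, and define
$$
u=f\big(\min\{d,\tau\}\big).
$$
Put $\varphi=|f'|^p+G(f)-c$ on $[0,\ell]$ and $\varphi=0$ on $(\ell,\infty)$. Then $\varphi\ge0$, and
$$
|\nabla u|^p+G(u)-c\le\varphi(d)\quad\text{a.e. in }K.
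$$
Indeed, the two sides agree a.e. on $\{d<\tau\}$, and the left side vanishes a.e. on $\{d\ge\tau\}$.

Using $\Omega\subset K$, then Lemma 1 and $|\Omega|=|A|=\sigma\int_0^\ell(R-t)^m\,dt$, we get
$$
\begin{aligned}
\int_\Omega\big(|\nabla u|^p+G(u)\big)\,dx
&\le c|\Omega|+\int_K\varphi(d)\,dx\\
&\le\sigma\int_0^\ell\big(c+\varphi(t)\big)(R-t)^m\,dt .
\end{aligned}
$$
The last expression is the first term of $J(f)$. The boundary term of $E_\Omega(u)$ equals the second term of $J(f)$, because $u=f(0)$ on $\partial K$ and $P(K)=\sigma R^m$. Hence $E_\Omega(u)\le J(f)\le E_A(v)$. $\square$

*Proof of the theorem.* Take $G(s)=-\mu|s|^p$ with $\mu\in\mathbb R$, or $G(s)=-ps$. In either case $E_A$ is continuous on $W^{1,p}(A)$, and restrictions of functions in $C^1(\mathbb R^n)$ are dense in that space. So Lemma 2 gives
$$
\inf_{W^{1,p}(\Omega)}E_\Omega\ \le\ \inf_{W^{1,p}(A)}E_A.\tag{1}
$$

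For $G(s)=-\mu|s|^p$, we have $\inf E_D<0$ exactly when $\mu>\lambda(D)$. By (1), every $\mu>\lambda(A)$ satisfies $\mu>\lambda(\Omega)$. Thus $\lambda(\Omega)\le\lambda(A)$.

For $G(s)=-ps$ and $\beta>0$, minimize $E_D(sw)=|s|^pQ_D(w)-ps\int_Dw$ first over $s\in\mathbb R$ and then over $w$. This gives
$$
\inf E_D=-(p-1)\,T(D)^{1/(p-1)},
$$
also when $T(D)=\infty$. By (1), $T(\Omega)\ge T(A)$. $\square$

**Remark.** The same proof covers an outer Dirichlet condition. Drop the boundary terms, restrict to functions with zero trace on the outer boundary, and note that $v=0$ on $\partial B_R$ gives $u=0$ on $\partial K$.

## 3. Proof of (M)

By continuity of perimeter, we may assume that $L$ is a convex polytope. Let $F_i$ be its facets and $\nu_i$ their outer unit normals. Write $i\sim j$ if $F_{ij}=F_i\cap F_j$ has dimension $n-2$. In that case let $\theta_{ij}\in(0,\pi)$ be the angle between $\nu_i$ and $\nu_j$. When $n=2$, the face $F_{ij}$ is a point and $|F_{ij}|=1$. Define $H>0$ by
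$$
H\,P(L)=\frac12\sum_i\sum_{j\sim i}\theta_{ij}|F_{ij}|.\tag{2}
$$

The boundary of $L+B_\varepsilon$ contains a translate of each facet and, over each $F_{ij}$, a cylindrical piece of area $\varepsilon\theta_{ij}|F_{ij}|$. These pieces do not overlap, so
$$
P(L+B_\varepsilon)\ge(1+\varepsilon H)P(L).
$$
It therefore suffices to prove $H\ge m/\rho(L)$, that is,
$$
\sigma\le(H/m)^m\sum_i|F_i|.\tag{3}
$$
We do this by covering $S$ with cells $U_i$ of area at most $(H/m)^m|F_i|$.

**Step 1: a linear system.** There are real numbers $b_i$ such that, for every $i$,
$$
\sum_{j\sim i}a_{ij}|F_{ij}|=H|F_i|,
\qquad\text{where}\quad
a_{ij}=\frac{\theta_{ij}}2+\frac{b_j-b_i}{\theta_{ij}}.\tag{4}
$$
To see this, consider the symmetric linear map
$$
b\longmapsto\Big(\sum_{j\sim i}\frac{|F_{ij}|}{\theta_{ij}}(b_j-b_i)\Big)_i .
$$
Its kernel consists of the constant vectors: look at a largest entry of $b$, and use that the adjacency graph of the facets is connected. Its range therefore consists of all vectors with sum zero. By (2), the vector with entries $H|F_i|-\frac12\sum_{j\sim i}\theta_{ij}|F_{ij}|$ has sum zero. This proves that (4) is solvable.

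**Step 2: the cells.** Let $\delta$ be geodesic distance on $S$. The closed sets
$$
U_i=\Big\{\xi\in S:\ \tfrac12\delta(\xi,\nu_i)^2+b_i\le\tfrac12\delta(\xi,\nu_j)^2+b_j\ \text{ for all }j\Big\}
$$
cover $S$. We flatten $U_i$ using the exponential map
$$
\exp_i(z)=(\cos|z|)\,\nu_i+\frac{\sin|z|}{|z|}\,z,\qquad z\in\nu_i^\perp,\quad |z|\le\pi .
$$
This map is onto $S$, and $\delta(\exp_i z,\nu_i)=|z|$. It is $1$-Lipschitz into $(S,\delta)$, because its differential has singular value $1$ in the radial direction and $(\sin|z|)/|z|\le1$ in the others. Hence the compact set $Z_i=\exp_i^{-1}(U_i)$ satisfies
$$
|U_i|\le|Z_i|.
$$

For $j\sim i$, let $e_{ij}\in\nu_i^\perp$ be the outer unit normal of the $m$-dimensional polytope $F_i$ along its side $F_{ij}$. Then
$$
\nu_j=(\cos\theta_{ij})\,\nu_i+(\sin\theta_{ij})\,e_{ij}=\exp_i(\theta_{ij}e_{ij}).
$$
For $z\in Z_i$, the definition of $U_i$ and the Lipschitz bound give
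$$
\tfrac12|z|^2+b_i\ \le\ \tfrac12\delta(\exp_iz,\nu_j)^2+b_j\ \le\ \tfrac12|z-\theta_{ij}e_{ij}|^2+b_j .
$$
Expanding the last square, we obtain
$$
z\cdot e_{ij}\le a_{ij}\qquad(z\in Z_i,\ j\sim i).\tag{5}
$$

**Step 3: Brunn–Minkowski in a facet.** Suppose that $Z_i\ne\emptyset$, and let $s>0$. By (5), the set $F_i+sZ_i$ lies in the polytope obtained from $F_i$, within its hyperplane, by moving each side $F_{ij}$ outward by the signed distance $sa_{ij}$. As $s\downarrow0$, the measure of that polytope is
$$
|F_i|+s\sum_{j\sim i}a_{ij}|F_{ij}|+o(s)=\big(1+sH+o(s)\big)|F_i|,
$$
by (4). The Brunn–Minkowski inequality now gives
$$
|F_i|^{1/m}+s|Z_i|^{1/m}\le\Big(1+\frac{sH}m+o(s)\Big)|F_i|^{1/m}.
$$
Comparing the terms of order $s$ yields
$$
|U_i|\le|Z_i|\le(H/m)^m|F_i|.
$$
This also holds when $Z_i$ is empty. Summing over $i$ proves (3), hence (M), and completes the proof of the theorem. $\square$
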